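\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cohomological dimension under integral extensions}
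\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite surjections of Noetherian schemes preserve cohomological dimension, and integral surjections of arbitrary schemes preserve affineness. This paper decides whether integral surjections of quasi-affine schemes preserve cohomological dimension. They do in nonzero characteristic. In characteristic zero they do not: the dimension can drop from any value to any smaller positive value, already on passing to the reduced scheme, or along a birational universal homeomorphism of integral schemes. Moreover, iterated trivial ring extensions yield, in every characteristic, a one-dimensional local domain whose integral closure is a discrete valuation ring and does not descend flatness.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative and have an identity, and they are not assumed to be Noetherian. In 1961, Grothendieck recorded a theorem of Chevalley: a separated Noetherian scheme is affine as soon as it is the image of an affine scheme under a finite surjection \cite[6.7.1]{EGA}. By Serre's criterion, this is a statement about cohomological dimension zero. In 1968, Hartshorne showed that finite surjections of varieties preserve every value of the cohomological dimension \cite{H2}. The Noetherian hypothesis in Chevalley's theorem was removed much later. Conrad did so for finite surjections in 2007 \cite{C}, and Rydh for integral surjections in 2015 \cite{Ry}. In particular, a scheme $X$ is affine whenever $X_{\red}$ is.

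These results leave open the case of positive cohomological dimension without Noetherian hypotheses. In the language of rings, it reads as follows (the notation is recalled below).

\begin{problem}\label{prob}
Let $R\to S$ be an integral ring homomorphism with nil kernel and let $I$ be a finitely generated ideal of $R$. Is $\cd(R,I)=\cd(S,I)$? In particular, is $\cd(R,I)=\cd(R_{\red},I)$?
\end{problem}

We know of no earlier treatment of this problem, nor of a place where it is stated as a conjecture. This paper solves it. The answer depends on the characteristic, and we determine all the possible discrepancies with $\cd(R,I)\ge2$.

Let $I=(x_1,\dots,x_d)$ be an ideal of a ring $R$ and $M$ an $R$-module. We write $H^i_I(M)$ for the cohomology of the \v Cech complex
$$0\to M\to\bigoplus_j M_{x_j}\to\cdots\to M_{x_1\cdots x_d}\to0,$$
and $\cd(R,I)$ for the supremum of the integers $i$ such that $H^i_I(M)\ne0$ for some $M$. For an $R$-algebra $S$, we set $\cd(S,I):=\cd(S,IS)$. The definition gives at once
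$$\cd(S,I)\le\cd(R,I)\le d\qquad\text{and}\qquad H^d_I(M)=H^d_I(R)\otimes_RM.$$
Let $U:=\Spec(R)\setminus V(I)$. Every quasi-coherent sheaf on $U$ comes from an $R$-module $M$, and $H^{i+1}_I(M)=H^i(U,\widetilde M)$ for $i\ge1$. So $U$ is affine if and only if $\cd(R,I)\le1$, and otherwise $U$ has cohomological dimension $\cd(R,I)-1$. Rydh's theorem \cite[Theorem 8.1]{Ry} (see also \cite[Tag 05YU]{St}) says that the target of an integral surjection with affine source is affine. In the setting of Problem~\ref{prob}, it yields
\begin{equation}\label{eq:chev}
\cd(S,I)\le1\ \Longrightarrow\ \cd(R,I)\le1.
\end{equation}

Section~\ref{sec:2} treats rings of nonzero characteristic, where the answer is affirmative (Theorem~\ref{thm:p}). The reason is that the Frobenius map reduces the vanishing of the functor $H^i_I$ to a single matrix equation.

Section~\ref{sec:3} contains the main result (Theorem~\ref{thm:0}). Over any field of characteristic zero, and for any integers $2\le a<b$, we construct $R$ and $I$ with $\cd(R,I)=b$ and $\cd(R_{\red},I)=a$. The same values are realized by an integral extension of domains which have the same quotient field and homeomorphic spectra. Thus \eqref{eq:chev} has no analogue in any higher degree.

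Section~\ref{sec:4} turns to the companion problem of Raynaud and Gruson on the descent of flatness along integral extensions. Descent is known to hold over Noetherian rings. We show that it fails for the integral closure of a suitable domain with only two prime ideals (Theorem~\ref{thm:flat}).

\section{Rings of nonzero characteristic}\label{sec:2}

This section answers Problem~\ref{prob} when a positive integer vanishes in $R$. The use of the Frobenius map in vanishing theorems for local cohomology goes back to Peskine and Szpiro \cite{PS}. In the top degree $i=d$, it is known that a single class detects the vanishing of $H^d_I(R)$ in prime characteristic; see \cite{Ho,Ka}. We need a version of this fact in every degree.

\begin{thm}\label{thm:p}
Let $R\to S$ be an integral ring homomorphism with nil kernel and let $I$ be a finitely generated ideal of $R$. If $nR=0$ for some integer $n\ge1$, then $\cd(R,I)=\cd(S,I)$.
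\end{thm}

The proof rests on two lemmas and on some notation which will also serve in Section~\ref{sec:3}. Let $I=(x_1,\dots,x_d)$, and let $(K(t),\partial)$ be the Koszul complex on $x_1^t,\dots,x_d^t$. For $s\ge t$, let $\tau^{s,t}\colon K(s)\to K(t)$ be the chain map that multiplies the basis vector indexed by a subset $\Sigma\subseteq\{1,\dots,d\}$ by $\prod_{j\in\Sigma}x_j^{s-t}$. Over any ring, these maps give
$$H^i_I(M)=\varinjlim_t H^i\big(\Hom_R(K(t),M)\big).$$
Fix $i$ and set $C_t:=\Coker\big(K_{i+1}(t)\to K_i(t)\big)$. The projection $\pi_t\colon K_i(t)\to C_t$ is a cocycle, and we denote its class by $\alpha_t\in H^i_I(C_t)$. Every cocycle $K_i(t)\to M$ factors through $\pi_t$. Therefore
\begin{equation}\label{eq:univ}
\text{each element of $H^i_I(M)$ is the image of some $\alpha_t$ under a linear map $C_t\to M$.}
\end{equation}

\begin{lemma}\label{lem:frob}
Let $R$ have prime characteristic $p$ and let $i\ge0$. Then $H^i_I(M)=0$ for all $R$-modules $M$ if and only if there are $s\ge1$ and linear maps $h\colon K_i(s)\to K_{i+1}(1)$ and $h'\colon K_{i-1}(s)\to K_i(1)$ such that
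\begin{equation}\label{eq:hom}
\tau^{s,1}_i=\partial h+h'\partial .
\end{equation}
\end{lemma}

\begin{proof}
Assume $H^i_I(C_1)=0$. Then $\pi_1\tau^{s,1}_i=g\partial$ for some $s$ and some $g\colon K_{i-1}(s)\to C_1$. Lift $g$ to $h'\colon K_{i-1}(s)\to K_i(1)$. The map $\tau^{s,1}_i-h'\partial$ takes its values in the image of $\partial$, so it has the form $\partial h$.

Conversely, assume \eqref{eq:hom} and let $q$ be a power of $p$. Raising all matrix entries to the $q$th power gives an identity $\tau_i^{sq,q}=\partial h_q+h'_q\partial$ between maps $K_i(sq)\to K_i(q)$. So for any cocycle $f\colon K_i(q)\to M$, the cocycle $f\tau_i^{sq,q}=fh'_q\partial$ is a coboundary. Since $q$ can be arbitrarily large, $H^i_I(M)=0$.
\end{proof}

The next lemma is the classical Noetherian case. We include its short proof.

\begin{lemma}\label{lem:noeth}
Let $R$ be Noetherian and let $R\to S$ be a finite ring homomorphism with nil kernel. Then $\cd(R,I)=\cd(S,I)$ for every ideal $I$ of $R$.
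\end{lemma}

\begin{proof}
We may assume $I\ne R$. Let $c:=\cd(R,I)$ and $H:=H^c_I(R)$. The functor $H^c_I$ is right exact and commutes with direct sums, so it is isomorphic to $H\otimes_R-$. In particular $H\neq0$, and $H':=\Hom_{\mathbb Z}(H,\mathbb Q/\mathbb Z)$ contains a copy of $R/\mathfrak p$ for some prime $\mathfrak p$. The finite $R$-module $S$ has $\mathfrak p$ in its support, whence $\Hom_R(S,R/\mathfrak p)\ne0$. It follows that
$$\Hom_{\mathbb Z}(H\otimes_RS,\mathbb Q/\mathbb Z)=\Hom_R(S,H')\ne0.$$
Thus $H^c_I(S)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Every $R$-module has a finite filtration each of whose factors is killed by a prime divisor $p$ of $n$. Hence $\cd(R,I)=\max_p\cd(R/pR,I)$, and likewise for $S$. By lying-over, $R/pR\to S/pS$ is surjective on spectra, so its kernel is nil. We may therefore assume that $R$ has prime characteristic.

Write $I=(x_1,\dots,x_d)$. For each $i$ with $0\le i\le d$ and $i>\cd(S,I)$, choose a solution of \eqref{eq:hom} over $S$. Only finitely many elements $s_1,\dots,s_r$ of $S$ occur as entries of these solutions. Let $R_0$ be the subring of $R$ generated by the $x_j$ and by the coefficients of an integral equation for each $s_l$. Let $S_0$ be the $R_0$-subalgebra of $S$ generated by the $s_l$, and let $I_0:=(x_1,\dots,x_d)R_0$. Then $R_0$ is Noetherian and $R_0\to S_0$ is finite with nil kernel. Lemmas~\ref{lem:noeth} and~\ref{lem:frob} give
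$$\cd(R,I)\le\cd(R_0,I_0)=\cd(S_0,I_0)\le\cd(S,I).$$
The reverse inequality always holds.
\end{proof}

\section{Rings of characteristic zero}\label{sec:3}

This section shows that Theorem~\ref{thm:p} fails over the rationals as badly as \eqref{eq:chev} permits.

In 1994, Hochster introduced solid closure by means of forcing algebras, that is, algebras defined by equations of degree one \cite{Ho}. In the same year, Roberts found a forcing algebra over $k[x,y,z]$, in characteristic zero, which kills a nonzero class of $H^3_{(x,y,z)}$ although its own $H^3_{(x,y,z)}$ is nonzero \cite{Ro}. In 2003, Brenner interpreted forcing algebras as torsors and related their cohomological dimension to the positivity of vector bundles \cite{Br}. Lemma~\ref{lem:force} below extends Roberts' phenomenon by using Brenner's point of view. We then kill infinitely many classes at once, and revive the top cohomology by nilpotent thickenings of unbounded order.

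\begin{thm}\label{thm:0}
Let $k$ be a field of characteristic zero and let $2\le a<b$ be integers. Then:
\begin{enumerate}
\item There are a $k$-algebra $R$ and an ideal $I$ generated by $b$ elements such that $\cd(R,I)=b$ and $\cd(R_{\red},I)=a$.
\item There are an integral extension $R\subseteq T$ of domains containing $k$ and an ideal $I$ of $R$ generated by $b$ elements such that $\cd(R,I)=b$ and $\cd(T,I)=a$. Moreover, $R$ and $T$ have the same quotient field and $\Spec(T)\to\Spec(R)$ is a universal homeomorphism.
\end{enumerate}
\end{thm}

The proof requires three lemmas. The first one is standard and holds for any ring.

\begin{lemma}\label{lem:basic}
Let $I=(x_1,\dots,x_d)$ be a proper ideal of a ring $R$. Then:
\begin{enumerate}
\item If $i\ge0$ and $H^i_I(M)=0$ for all $R$-modules $M$, then $\cd(R,I)<i$.
\item If $z$ is an indeterminate, then $\cd(R[z],(I,z))=\cd(R,I)+1$.
\end{enumerate}
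\end{lemma}

\begin{proof}
(1) Let $M'$ be the image of $M$ in $N:=\bigoplus_jM_{x_j}$. The \v Cech complex of $N$ is exact, and that of the kernel of $M\to M'$ is concentrated in degree zero. So $H^{i+1}_I(M)\cong H^{i+1}_I(M')\cong H^i_I(N/M')=0$, and we conclude by induction.

(2) Every $R[z]$-module $M$ gives an exact sequence
$$H^{i}_I(M)\to H^{i}_I(M_z)\to H^{i+1}_{(I,z)}(M)\to H^{i+1}_I(M),$$
which proves the upper bound. For the lower bound, take $i=\cd(R,I)$ and $M=N[z]$ with $H^i_I(N)\ne0$. The first map is then not surjective.
\end{proof}

For the rest of this section, $k$ is a field of characteristic zero and
$$d\ge3,\qquad A:=k[x_1,\dots,x_d],\qquad \m:=(x_1,\dots,x_d),\qquad \PP:=\Proj(A).$$
Let $L$ be the quotient field of $A$ and let $E:=H^d_\m(A)$. Unadorned tensor products of $A$-modules are taken over $A$. Recall that $E$ is the injective hull of $A/\m$. It has a $k$-basis consisting of the monomials $x_1^{-a_1}\cdots x_d^{-a_d}$ with all $a_j\ge1$, and its socle is spanned by $\eta:=(x_1\cdots x_d)^{-1}$. Since $E$ is divisible,
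\begin{equation}\label{eq:tors}
E\otimes M=0\quad\text{whenever}\quad M\otimes L=0.
\end{equation}
Recall also that $H^{i+1}_\m(M)_0=H^i(\PP,\widetilde M)$ for every graded $A$-module $M$ and every $i\ge1$.

\begin{lemma}\label{lem:force}
Let $C$ be a finitely generated graded $A$-module whose associated sheaf $\cC$ on $\PP$ is nonzero and locally free, and let $\alpha\in H^3_\m(C)_0$. Then there is an $A$-algebra $B=A[u_1,\dots,u_r]/J$, with $r\geq 1$ and $J$ generated by polynomials of degree at most one in the $u_l$, such that:
\begin{enumerate}
\item $\alpha$ maps to zero in $H^3_\m(C\otimes B)$.
\item $H^d_\m(B)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre's theorems, there is $s\ge1$ such that $\cC(s-1)$ is globally generated and $H^2(\PP,\cC(s))=0$. The forms $x_1^s,\dots,x_d^s$ have no common zero on $\PP$, so they define an exact sequence of nonzero vector bundles
\begin{equation}\label{eq:E}
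0\to\cC\to\cC(s)^{d}\to\cE\to0.
\end{equation}
By the choice of $s$, the class $\alpha\in H^2(\PP,\cC)$ is the image of some $\beta\in H^1(\PP,\cE)$ under the connecting map. View $\beta$ in $\Ext^1(\cE^\vee,\cO)$ and represent it by an extension
\begin{equation}\label{eq:F}
0\to\cO\xrightarrow{\ e\ }\cF\to\cE^\vee\to0.
\end{equation}
The graded module $F:=\bigoplus_{j\in\mathbb Z}H^0(\PP,\cF(j))$ is finitely generated, and $e\in F_0$. We set
$$B:=\Sym_A(F)/(e-1).$$
A finite presentation of $F$ gives a presentation of $B$ of the required form.

(1) Tensor \eqref{eq:F} with $\cE$. Up to sign, $\beta$ is the image of the identity under the connecting map $H^0(\PP,\cE\otimes\cE^\vee)\to H^1(\PP,\cE)$. Hence $\beta$ maps to zero in $H^1(\PP,\cE\otimes\cF)$. Now $e$ maps the sequence \eqref{eq:E} to its tensor product with $\cF$, which is again exact. By naturality, $\alpha$ maps to zero in $H^2(\PP,\cC\otimes\cF)=H^3_\m(C\otimes F)_0$. This proves (1), since $A\to B$ factors through $e\colon A\to F$.

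(2) The algebra $B$ inherits the grading of $F$, because $e$ has degree zero. Its associated sheaf is $\cB=\varinjlim_j\Sym^j\cF$, where the transition maps are the first arrows of the exact sequences
$$0\to\Sym^{j-1}\cF\xrightarrow{\ e\ }\Sym^j\cF\to\Sym^j(\cE^\vee)\to0.$$
Since $\dim\PP=d-1$, we get exact sequences
\begin{equation}\label{eq:long}
H^{d-2}\big(\Sym^j(\cE^\vee)\big)\to H^{d-1}(\Sym^{j-1}\cF)\to H^{d-1}(\Sym^{j}\cF)\to H^{d-1}\big(\Sym^j(\cE^\vee)\big)\to0.
\end{equation}
In characteristic zero, the dual of $\Sym^j(\cE^\vee)$ is $\Sym^j\cE$. By Serre duality, the first and last cohomology groups in \eqref{eq:long} are thus dual to
$$H^1\big(\PP,(\Sym^j\cE)(-d)\big)\qquad\text{and}\qquad H^0\big(\PP,(\Sym^j\cE)(-d)\big),$$
respectively.

The bundle $\cE$ is a quotient of a direct sum of copies of $\cO(1)$, so it is ample. Consequently, for any coherent sheaf $\mathcal G$ and all large $j$, the sheaf $\Sym^j\cE\otimes\mathcal G$ is globally generated and has no higher cohomology \cite[\S\S2--3]{H1}. So, for all large $j$, the first group in \eqref{eq:long} is zero and the last one is not. Then the groups $H^{d-1}(\Sym^j\cF)$ are eventually nonzero and their transition maps are eventually injective. Cohomology on $\PP$ commutes with direct limits, whence $H^d_\m(B)_0=H^{d-1}(\PP,\cB)\ne0$.
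\end{proof}

The last lemma uses the action of differential operators on local cohomology, as in Lyubeznik's work \cite{Ly}.

\begin{lemma}\label{lem:thick}
Let $J$ be an ideal of $P:=A[u_1,\dots,u_r]$ such that $H^d_\m(P/J)\ne0$. Then there is $n\ge1$ such that the map $M\to M\otimes P/J^n$ is injective for every $A$-module $M$ each of whose elements is killed by a power of $\m$.
\end{lemma}

\begin{proof}
The partial derivatives $\partial/\partial x_j$ act on $P$ and on $H:=E\otimes P=E[u_1,\dots,u_r]$, and they satisfy the Leibniz rule. So they map $J^{n+1}H$ into $J^nH$, and they preserve the $P$-submodule $H_\infty:=\bigcap_nJ^nH$. In characteristic zero, the iterated derivatives of $\eta$ span $E$. If $\eta$ were in $H_\infty$, we would get $H=H_\infty$ and hence $H^d_\m(P/J)=H/JH=0$, contrary to the hypothesis.

Choose $n$ with $\eta\notin J^nH$. Every nonzero submodule of $E$ contains $\eta$, so $E\to H/J^nH=E\otimes P/J^n$ is injective. A module $M$ as in the statement embeds in a direct sum $E'$ of copies of $E$. The injective map $M\to E'\otimes P/J^n$ factors through $M\otimes P/J^n$, and the lemma follows.
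\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
Let $d:=b-a+2\ge3$. It is enough to realize the values $2$ and $d$ with the ideal $\m$. Indeed, we can then adjoin $a-2$ indeterminates to the rings and to the ideal. This raises both values by $a-2$, by Lemma~\ref{lem:basic}(2), and preserves the other assertions.

Consider the modules $C_t$ and the classes $\alpha_t$ of Section~\ref{sec:2} for the ring $A$, the ideal $\m$, and $i=3$. Give degree $t|\Sigma|$ to the basis vector of $K(t)$ indexed by $\Sigma$. Then $C_t$ is graded and $\alpha_t$ has degree zero. The Koszul complex becomes an exact complex of vector bundles on $\PP$, so $\widetilde{C_t}$ is locally free of rank $\binom{d-1}{2}>0$. For each $t\ge1$, Lemma~\ref{lem:force} applied to $\alpha_t$ gives an algebra $B_t=P_t/J_t$, where $P_t=A[u_{t,1},\dots,u_{t,r_t}]$. Let $n_t$ be the exponent that Lemma~\ref{lem:thick} attaches to $J_t$, and let $R_t:=P_t/J_t^{n_t}$. Let $P$ be the polynomial ring over $A$ in all the $u_{t,l}$, and set
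$$B:=P\Big/\sum_tJ_tP=\varinjlim_t\,B_1\otimes\cdots\otimes B_t,\qquad
R':=P\Big/\sum_tJ_t^{n_t}P=\varinjlim_t\,R_1\otimes\cdots\otimes R_t.$$

We claim that $\cd(B,\m)\le2$. Let $M$ be a $B$-module. By \eqref{eq:univ}, any element of $H^3_\m(M)$ is the image of some $\alpha_t$ under an $A$-linear map $C_t\to M$. This map factors through $C_t\otimes B_t$, where $\alpha_t$ vanishes. So $H^3_\m(M)=0$, and Lemma~\ref{lem:basic}(1) proves the claim.

Next, we claim that $E\otimes R'\ne0$. Each element of $E\otimes R_1\otimes\cdots\otimes R_{t-1}$ is killed by a power of $\m$. By the choice of $n_t$, this module embeds in $E\otimes R_1\otimes\cdots\otimes R_t$. Passing to the limit, $E$ embeds in $E\otimes R'$, as claimed.

(1) We have $H^d_\m(R')=E\otimes R'\ne0$, so $\cd(R',\m)=d$. The kernel of $R'\to B$ is nil. Hence $R'_{\red}$ is a quotient of $B$, and $\cd(R'_{\red},\m)\le2$. Equality holds by \eqref{eq:chev}.

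(2) By \eqref{eq:tors}, $B_t\otimes L\ne0$. This $L$-algebra is defined by equations of degree at most one, so it is a polynomial ring. Then $B\otimes L$ is a polynomial ring too, and the image $S$ of $B$ in $B\otimes L$ is a domain containing $A$. Denote by $\bar u_{t,l}$ the image of $u_{t,l}$ in $S$. Take a new indeterminate $\eps_{t,l}$ for each $u_{t,l}$, and set
$$T:=S[\eps_{t,l}\mid t\ge1,\ 1\le l\le r_t],\qquad \n_t:=(\eps_{t,1},\dots,\eps_{t,r_t})T,\qquad N:=\sum_t\n_t^{n_t}.$$
Let $\theta\colon P\to T$ be the $A$-algebra map with $\theta(u_{t,l})=\bar u_{t,l}+\eps_{t,l}$. We define the subring
$$R:=\theta(P)+N\subseteq T.$$

A power of each $\eps_{t,l}$ lies in $R$, and $\bar u_{t,l}=\theta(u_{t,l})-\eps_{t,l}$. So $T$ is integral over $R$. The two domains share the nonzero ideal $N$. Hence they have the same quotient field, and $\Spec(T)\to\Spec(R)$ is an isomorphism outside $V(N)$. Further, setting all $\eps_{t,l}$ equal to zero maps both $R/N$ and $T/N$ onto $S$ with nil kernels. It follows that $\Spec(T)\to\Spec(R)$ is bijective with trivial residue field extensions. Being integral, it is a universal homeomorphism.

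It remains to compute the cohomological dimensions. Since $\theta(J_t)\subseteq\n_t$, the map $\theta$ induces a map $\bar\theta\colon R'\to T/N$ with image $R/N$. We show that $\bar\theta\otimes L$ is injective. It is the tensor product, over the field $L$, of the maps
$$\theta_t\colon R_t\otimes L\to(B_t\otimes L)[\eps_{t,1},\dots,\eps_{t,r_t}]/(\eps_{t,1},\dots,\eps_{t,r_t})^{n_t},$$
so it suffices to treat each $\theta_t$. After an affine change of coordinates, we can write $P_t\otimes L=L[v,w]$, where $v$ and $w$ are lists of indeterminates and $J_t\otimes L=(v)$. Then $B_t\otimes L=L[\bar w]$, and
$$\theta_t(v)=\eps',\qquad\theta_t(w)=\bar w+\eps'',$$
where the lists $\eps'$ and $\eps''$ together form a basis of the $L$-span of the $\eps_{t,l}$. The substitution $\bar w\mapsto w$, $\eps'\mapsto v$, $\eps''\mapsto0$ defines a map to $L[v,w]/(v)^{n_t}=R_t\otimes L$ which is a left inverse of $\theta_t$. So $\theta_t$ is injective.

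Thus the kernel of $\bar\theta$ is a torsion $A$-module, and \eqref{eq:tors} gives
$$H^d_\m(R/N)=E\otimes R/N\cong E\otimes R'\ne0.$$
Therefore $\cd(R,\m)=d$. On the other hand, $T$ is a $B$-algebra, so $\cd(T,\m)\le2$. Equality holds by \eqref{eq:chev}, and the theorem is proved.
\end{proof}

In geometric terms, Theorems~\ref{thm:p} and~\ref{thm:0} give the following classification. Here $\cd(X)$ denotes the cohomological dimension of a scheme $X$ with respect to quasi-coherent sheaves.

\begin{corollary}\label{cor:pairs}
Let $k$ be a field and let $q\ge1$ and $p\ge0$ be integers. The following statements are equivalent:
\begin{enumerate}
\item There is an integral surjection $Y\to X$ of quasi-affine $k$-schemes with $\cd(Y)=p$ and $\cd(X)=q$;
\item There is a quasi-affine $k$-scheme $X$ with $\cd(X_{\red})=p$ and $\cd(X)=q$;
\item Either $p=q$, or $k$ has characteristic zero and $1\le p<q$.
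\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1). Assume (3). If $p=q$, then $X:=\mathbb A^{q+1}_k\setminus\{0\}$ satisfies (2). Otherwise, apply Theorem~\ref{thm:0}(1) with $a=p+1$ and $b=q+1$, and take $X:=\Spec(R)\setminus V(I)$.

Assume (1). Write $X=\Spec(R)\setminus V(I)$ with $R:=\Gamma(X,\cO_X)$ and $I$ finitely generated. Let $S$ be the integral closure of $R$ in $\Gamma(Y,\cO_Y)$. Integral closure commutes with localization, so $Y=\Spec(S)\setminus V(IS)$. The kernel of $R\to S$ is nil, because $Y\to X$ is surjective and $X$ is quasi-compact. Hence $p\le q$. Moreover, $p\ge1$ by \eqref{eq:chev}, and $p=q$ in nonzero characteristic by Theorem~\ref{thm:p}.
\end{proof}

The next example shows that, in characteristic zero, cohomological dimension is not accessible to Noetherian approximation.

\begin{example}\label{ex:limit}
The ring $B$ in the proof of Theorem~\ref{thm:0} satisfies $\cd(B,\m)=2$, whereas $\cd(B_0,\m)=d$ for every finitely generated $A$-subalgebra $B_0$ of $B$.
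\end{example}

\begin{proof}
The first assertion follows from $2=\cd(R'_{\red},\m)\le\cd(B,\m)\le2$. Being finitely presented, $B_0$ admits an $A$-algebra map to some $B_1\otimes\cdots\otimes B_t$. By Lemma~\ref{lem:noeth},
$$\cd(B_0,\m)\ge\cd(B_1\otimes\cdots\otimes B_t,\m)=\cd(R_1\otimes\cdots\otimes R_t,\m)=d.\qedhere$$
\end{proof}

For $d=3$, Roberts' computation provides explicit equations.

\begin{example}\label{ex:roberts}
Let $P:=k[x,y,z][u_t,v_t,w_t\mid t\ge1]$ and
$$g_t:=(xyz)^{2t}-u_tx^{3t}-v_ty^{3t}-w_tz^{3t}.$$
For suitable exponents $n_t$, the ring $R:=P/(g_t^{n_t}\mid t\ge1)$ satisfies $H^3_{(x,y,z)}(R)\ne0$ and $H^3_{(x,y,z)}(R_{\red})=0$.
\end{example}

\begin{proof}
Let $B_t:=k[x,y,z,u_t,v_t,w_t]/(g_t)$. Roberts proved that $H^3_{(x,y,z)}(B_1)\ne0$ in characteristic zero \cite{Ro}. The substitution $(x,y,z)\mapsto(x^t,y^t,z^t)$ makes $B_t$ a free $B_1$-module, so $H^3_{(x,y,z)}(B_t)\ne0$. Further, the class $\alpha_t=(xyz)^{2t}/(xyz)^{3t}$ vanishes over $B_t$. These algebras can therefore replace those of Lemma~\ref{lem:force} in the proof of Theorem~\ref{thm:0}(1).
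\end{proof}

\section{Descent of flatness}\label{sec:4}

A ring homomorphism $R\to S$ is said to descend flatness if an $R$-module $M$ is flat whenever $M\otimes_RS$ is flat over $S$. In 1971, following work of Ferrand, Raynaud and Gruson proved that every finite ring extension descends flatness, and raised the question of integral extensions \cite[Part II, 1.2.4 and 1.4.3]{RG}. In 1996, Ohi showed that the Noetherian case is equivalent to the direct summand conjecture \cite{Oh}, which was then proved by Andr\'e \cite{An}.

Theorem~\ref{thm:0}(2) shows that some hypothesis on $R$ is needed. There, $H^b_I(R)$ is a nonzero torsion module over the domain $R$, and yet $H^b_I(R)\otimes_RT=H^b_I(T)=0$. We claim no novelty for the failure of descent over unrestricted rings. The purpose of this section is to show that the Noetherian hypothesis cannot be replaced by finite Krull dimension, a Noetherian spectrum and a Noetherian integral closure, even taken together.

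\begin{thm}\label{thm:flat}
For every field $k$, there are a domain $R$ containing $k$ and an $R$-module $M$ such that:
\begin{enumerate}
\item $R$ is local of dimension one, and its integral closure $V$ is a discrete valuation ring.
\item $M$ is a nonzero torsion module with $M\otimes_RV=0$.
\end{enumerate}
In particular, $R\subseteq V$ does not descend flatness.
\end{thm}

Recall that the trivial ring extension $D\propto D$ is the ring $D[\eps]/(\eps^2)$. Pulling back a trivial extension along a derivation, in order to obtain a domain, is a device of Ferrand and Raynaud \cite{FR} which was developed by Olberding \cite{Ol}. We apply it to an infinite tower of trivial extensions.

\begin{proof}
(1) The field $k((t))$ has infinite transcendence degree over $k(t)$. Choose $z_1,z_2,\ldots\in tk[[t]]$ algebraically independent over $k(t)$, and set
$$Q:=k(t,z_1,z_2,\dots),\qquad V:=Q\cap k[[t]].$$
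Then $V$ is a discrete valuation ring with quotient field $Q$, uniformizer $t$, and residue field $k$. Let $W_0:=V$ and $W_{i+1}:=W_i\propto W_i$. The union of these rings is
$$W:=V[\eps_1,\eps_2,\dots]/(\eps_1^2,\eps_2^2,\dots).$$
The ring $W[1/t]$ is local, with nil maximal ideal and residue field $Q$. So there is a $k(t)$-algebra map $\sigma\colon Q\to W[1/t]$ with $\sigma(z_i)=z_i+\eps_i$, and $\sigma(f)-f$ is nilpotent for each $f\in Q$. We set
$$R:=\sigma^{-1}(W).$$
Then $k[t,z_1,z_2,\dots]\subseteq R\subseteq V$ and $R[1/t]=Q$.

Let $f\in V$ and write $\sigma(f)=f+\nu$. Choose $q,s\ge1$ with $\nu^q=0$ and $t^s\nu\in W$, and then $g\in k[t]$ with $f-g\in t^sV$. We have
$$\sigma\big((f-g)^{2q}\big)=\sum_{j<q}\binom{2q}{j}(f-g)^{2q-j}\nu^j\in W.$$
So $(f-g)^{2q}\in R$, and $f$ is integral over $R$. Hence $V$ is the integral closure of $R$. It follows that $R$ is local of dimension one.

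(2) Since $\sigma^{-1}(tW)=tR$, the map $\sigma$ embeds $R/tR$ in
$$\Lambda:=W/tW=k[\eps_1,\eps_2,\dots]/(\eps_1^2,\eps_2^2,\dots).$$
This embedding sends $z_i$ to $\eps_i$, so it is an isomorphism. Under it, $R/tR\to V/tV=k$ becomes the map that kills every $\eps_i$.

Let $M$ be the $k$-vector space with a basis $(e_\Sigma)$ indexed by the finite sets $\Sigma$ of positive integers. Set $\eps_ie_\Sigma:=e_{\Sigma\setminus\{i\}}$ if $i\in\Sigma$, and $\eps_ie_\Sigma:=0$ otherwise. These operators commute and have square zero. So $M$ is a nonzero $\Lambda$-module, that is, a nonzero $R$-module killed by $t$. In particular, $M$ is not flat over $R$. For any $i\notin\Sigma$, we have $e_\Sigma=\eps_ie_{\Sigma\cup\{i\}}$. Therefore
$$M\otimes_RV=M\otimes_\Lambda k=M/(\eps_1,\eps_2,\dots)M=0.\qedhere$$
\end{proof}

\begin{remark}
The rings of Theorem~\ref{thm:0} have infinite Krull dimension, unlike the ring of Theorem~\ref{thm:flat}. We do not know whether the equality in Problem~\ref{prob} can also fail for a ring of finite Krull dimension.
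\end{remark}

\end{document}
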